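\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathcal{C}}

\title{Truthful Bundle Pricing:\\ Incentives and Welfare in Combinatorial Walrasian Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a combinatorial Walrasian equilibrium (CWE), a seller groups items into bundles and prices them so that all buyers can have their favorite collections of bundles at once. Feldman, Gravin and Lucier showed that some CWE always attains half of the optimal welfare, and asked how much welfare an incentive compatible CWE mechanism can guarantee. We show that with $n$ buyers and $m$ items the best approximation ratio is exactly $\min\{n,m\}$, which is the ratio of auctioning everything as one bundle. The lower bound allows mechanisms that are only truthful in expectation, and it holds for identical items and gross substitutes buyers. If each buyer wants at most $k$ of the identical items, $k$ divides $m$, and $n\ge m$, then the best ratio is exactly $k$, however large the market.

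Both bounds persist for Bayesian incentive compatible mechanisms when values may be correlated. For identical items and independent values, in contrast, we give a $42$-approximation that is exactly Bayesian incentive compatible, and a $(1+o(1))$-approximation when $k=o(m)$. The lower bounds rest on a new monotonicity theorem for truthful envy-free mechanisms.
\end{abstract}

\section{Introduction}
Can a seller find stable prices when she must ask the buyers what they want? Prices are stable if every buyer receives something that she likes best at those prices. For indivisible goods, stable prices that also clear the market may not exist. Feldman, Gravin and Lucier~\cite{FGL} restored existence by letting the seller package items into bundles and leave some bundles unsold. They called the result a \emph{combinatorial Walrasian equilibrium} (CWE), and proved that every market has one with at least half of the optimal welfare.

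Their algorithm takes the valuations as given. Among the open problems in~\cite[Section~6]{FGL} is the best welfare obtainable by an incentive compatible CWE mechanism, with or without a bound on running time. There is some reason for optimism. A buyer manipulates Walrasian prices by understating her demand, and a seller who can bundle and withhold goods has many ways to blunt this. She can also randomize, or use a prior distribution over valuations.

In this paper we answer the question. In the worst case none of these tools improves on a second-price auction for the grand bundle. This remains true in markets that have an efficient Walrasian equilibrium. We also identify an assumption that removes the obstacle in such markets: independence of the buyers' values.

\subsubsection*{Our Model}
A seller has $m$ items and faces $n$ buyers with private valuations. A \emph{CWE mechanism} collects reports and outputs a possibly random CWE for the reported valuations. Buyers pay the equilibrium prices of the bundles they receive. We compare its expected welfare with the unconstrained optimum. Our lower bounds need only identical items, so they apply already to simple settings such as the following.
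\begin{enumerate}
\item \textbf{Spectrum blocks}: A regulator packages interchangeable blocks into licenses. A bidder may want a single block or as many as she can get.
\item \textbf{Computing capacity}: A provider rents out many identical machines. Each customer can use at most $k$ of them, a tiny share of the supply.
\end{enumerate}

\subsection{Our Results}
Let $\mu=\min\{n,m\}$. Our main result is that \emph{the best approximation ratio of a truthful-in-expectation CWE mechanism is exactly $\mu$} (Theorem~\ref{thm:ratio}). The same value is therefore optimal for deterministic and for universally truthful mechanisms. The lower bound holds as soon as the valuations may be mixtures of a unit-demand and an additive valuation on identical items. In that case, if all buyers turn out to be unit-demand, then only those with the highest value can ever be served.

We next consider buyers who want at most $k$ of the identical items. When $k$ divides $m$, the best ratio is exactly $\max\{1,\mu k/m\}$. In particular it equals $k$ for all $n\ge m$, so the loss does not fade as the market grows.

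Finally, we weaken truthfulness to Bayesian incentive compatibility. With correlated values the same bounds hold, even for priors that put almost all of their mass on one profile (Theorem~\ref{thm:corr}). With independent values and identical items we obtain \emph{a $42$-approximation for arbitrary monotone valuations}, and \emph{a $1-6(k/m)^{1/4}$ fraction of the optimum} when demands are at most $k$ (Theorems~\ref{thm:42} and~\ref{thm:large}).

Two tools lead to these results.
\begin{enumerate}
\item We prove that in every truthful-in-expectation envy-free mechanism, a group of buyers with a common valuation cannot lose utility when that valuation increases. The proof raises their reports one at a time, with step sizes chosen so that the accumulated loss is negligible.
\item We show how to cancel a posted-price sale at random so that supply is never exceeded, while the probability of cancellation seen by a buyer is exactly independent of her own demand.
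\end{enumerate}

\subsection{Related Work}
Work on CWE has mostly assumed known valuations. The best welfare ratio in that setting lies between $3/2$ and $2$~\cite{FGL}; we do not address this gap. Later papers measure the additional loss from requiring market clearance~\cite{DFTW} or from forbidding bundles~\cite{FGL2}. Since we permit both bundling and unsold goods, our lower bounds cover these variants. We know of no published lower bound for incentive compatible CWE mechanisms beyond those that hold with known valuations.

That Walrasian outcomes can be manipulated goes back to Hurwicz~\cite{Hur}. Unit-demand buyers are an exception, since their VCG payments are Walrasian prices~\cite{Leo}. For broader classes, Cohen et al.~\cite{CFFKO} and Feldman and Lai~\cite{FL} rule out mechanisms that are truthful, envy-free and \emph{exactly} efficient. Goldberg and Hartline~\cite{GH} show that truthful envy-free auctions for digital goods cannot be constant-competitive in revenue. Closest to our setting, Br\^anzei et al.~\cite{BFMZ} study truthful Walrasian pricing of identical items for linear buyers with known budgets. They prove that goods must sometimes be discarded, and give a mechanism whose welfare approaches the optimum as market shares vanish. Our bounds show that this convergence fails when the quantity a buyer wants is private. Moving one report to a tie with another and then invoking equal treatment is a familiar step in characterizations of the Vickrey rule, such as that of Ashlagi and Serizawa~\cite{AS}. We must repeat such steps many times for randomized mechanisms, and the difficulty is to control the total loss.

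In large markets, envy-free mechanisms are approximately incentive compatible~\cite{AB}. The equilibria of the non-truthful Walrasian mechanism can also be approximately efficient~\cite{BLNP,CT}. Our mechanisms instead satisfy the incentive constraints exactly and are stable at every profile. They use the standard ideas of meeting the supply constraint in expectation and then equalizing a buyer's chance of being served, as in Alaei~\cite{Ala}. Stability prevents us from rationing buyers individually, so one common coin must do the equalizing for everyone. Our correlated prior uses the infection idea of Rubinstein~\cite{Rub}, which was applied to implementation by Oury and Tercieux~\cite{OT}.

\section{Model and Preliminaries}
Let $M$ be the set of items. Each buyer $i$ has a monotone valuation $v_i:2^M\to\mathbb{R}_{\ge0}$ with $v_i(\emptyset)=0$, and her utility is value minus payment. We write $v\le v'$ if $v(S)\le v'(S)$ for all $S$. The \emph{welfare} of disjoint sets $X_1,\dots,X_n$ is $\sum_i v_i(X_i)$, and $\OPT$ is its maximum.

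\medskip\noindent\textbf{Stability:} A CWE consists of a partition of $M$ into bundles, a nonnegative price for each bundle, and disjoint collections of bundles for the buyers. Each buyer's collection must maximize her value minus its total price. Bundles may remain unsold; in particular, selling nothing at a prohibitive price is a CWE. Let $X_i$ be the set of items that buyer $i$ receives and $p_i\ge0$ her payment. Our lower bounds use only three consequences of the definition. For all $i\ne j$,
\begin{align}
v_i(X_i)-p_i&\ge 0,\label{eq:ir}\\
v_i(X_i)-p_i&\ge v_i(X_j)-p_j,\label{eq:ef}\\
p_j&\ge v_i(X_i\cup X_j)-v_i(X_i).\label{eq:add}
\end{align}
Condition~\eqref{eq:ef} is \emph{envy-freeness}. It implies that buyers with the same valuation have the same utility. Condition~\eqref{eq:add} says that $i$ does not want to buy $j$'s items in addition to her own.

\medskip\noindent\textbf{Incentives:} A CWE mechanism on a class $\V$ maps each profile in $\V^n$ to a distribution over CWEs of that profile. It is \emph{truthful in expectation}, or simply \emph{truthful}, if a true report maximizes each buyer's expected utility whatever the others report. Its \emph{ratio} is the supremum, over profiles, of $\OPT$ divided by its expected welfare.

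In the Bayesian setting the profile is drawn from a known prior with finite support, on which the mechanism may depend. Each buyer reports a valuation from the support of her marginal, and the output must be a CWE for every such profile of reports. The mechanism is \emph{Bayesian incentive compatible} (BIC) if truth-telling is a Bayes--Nash equilibrium. Here $\OPT$ and welfare are also averaged over the prior.

\medskip\noindent\textbf{Identical Items:} For $1\le k\le m$, let $\V_k$ be the class of monotone valuations that depend only on $\min\{|S|,k\}$. Let $e$ be the unit-demand valuation with $e(S)=1$ for all $S\neq\emptyset$, and let
\[
\C=\{\,S\mapsto a\,e(S)+b\,|S| \;:\; a,b\ge0\,\}\subseteq\V_m .
\]
Valuations in $\C$ are concave in $|S|$, and hence gross substitutes.

\begin{proposition}\label{prop:upper}
There is a deterministic truthful CWE mechanism with ratio at most $\mu$ for all monotone valuations. On $\V_k$ there is one with ratio at most $\max\{1,\mu/\lfloor m/k\rfloor\}$.
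\end{proposition}
\begin{proof}
Form $r=\lfloor m/k\rfloor$ bundles of $k$ items and withhold the remaining items. Sell one bundle to each of the $r$ buyers with the largest $v_i(M)$, at the $(r+1)$-st largest value (zero if $n\le r$). On $\V_k$ a bundle is worth $v_i(M)$ and a second one adds nothing, so this is a truthful CWE mechanism. At most $\mu$ buyers receive items in any allocation, so $\OPT$ is at most the sum of the $\mu$ largest values $v_i(M)$. The ratio follows. With $k=m$ the argument applies to all monotone valuations.
\end{proof}

For the lower bounds, fix $k$ and set
\[
R=\lceil m/k\rceil,\qquad
z(S)=\begin{cases}|S| & \text{if } |S|<k,\\ \min\{2k,m\} & \text{if } |S|\ge k.\end{cases}
\]
Then $z\in\V_k$ and $e\le z\le m$. For $k=m$ we have $R=1$ and $z(S)=|S|$, so $z\in\C$. The next lemma says that $R+1$ buyers with valuation $z$ compete away all of their surplus.

\begin{lemma}\label{lem:zero}
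Suppose that $R+1$ buyers have the valuation $cz$ for some $c>0$. In every outcome satisfying \eqref{eq:ir}--\eqref{eq:add}, each of them has utility zero.
\end{lemma}
\begin{proof}
They have a common utility $u\ge0$. If one of them receives nothing, then $u\le0$. Otherwise fewer than $R$ of them receive $k$ or more items, because $Rk\ge m$. So two of them, $i$ and $j$, receive fewer than $k$ items each. Then $z(X_i\cup X_j)\ge z(X_i)+z(X_j)$, and \eqref{eq:add} gives $p_j\ge cz(X_j)$. Again $u\le 0$.
\end{proof}

\section{Truthful Mechanisms}\label{sec:truthful}
Our plan is to start from unit-demand buyers and raise their valuations until Lemma~\ref{lem:zero} applies. If their utility cannot fall along the way, then it was zero at the start. Truthfulness guarantees that a buyer does not lose when her own valuation rises, but she may lose when someone else's does. We therefore need an ascending procedure that keeps these losses small. We describe it abstractly, so that it also serves in Section~\ref{sec:corr}.

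\medskip\noindent\textbf{Notation.} Fix integers $r,N\ge1$. Each of $r$ buyers has a \emph{level} in $\{0,1/N,\dots,1\}$. A \emph{history} is a sequence of moves starting from the all-zero levels, where a move strictly raises the level of one buyer. Let $t_i(h)$ be the level of buyer $i$ after history $h$. A \emph{ladder} assigns to each history $h$ and buyer $i$ an affine function $\ell_i^h:[0,1]\to\mathbb{R}$ with slope in $[0,1]$. Writing $u_i(h)=\ell_i^h(t_i(h))$, we require:
\begin{enumerate}
\item[(L1)] $u_i(h)\ge \ell_j^h(t_i(h))$ for all $h,i,j$;
\item[(L2)] $u_i(h')\ge \ell_i^h(t_i(h'))$ whenever $h'$ extends $h$ by one move of buyer $i$.
\end{enumerate}
One should read $\ell_i^h(s)$ as the utility that a buyer of level $s$ would derive from $i$'s outcome. Then (L1) is envy-freeness, and (L2) says that the last mover does not want to undo her move. By (L1), buyers at the same level have the same utility.

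\begin{lemma}[Ladder Lemma]\label{lem:ladder}
For all $r\ge1$ and $\varepsilon>0$ there is an $N$ such that every ladder has a history $h$ that ends with all levels equal to $1$ and satisfies $u_1(h)\ge u_1(\emptyset)-\varepsilon$.
\end{lemma}
\noindent\emph{(Proof Sketch)} Take two buyers at the same level, and raise the first in small steps. She gains the integral of her slope. By (L1), the second buyer's utility is at least hers, minus the distance traveled times her \emph{current} slope. Slopes are bounded, so at some distance the current slope barely exceeds its average so far. At that point the second buyer has lost almost nothing per unit of distance, and we let her catch up. For more buyers, the group handled so far plays the role of the first buyer, at a much finer scale. The full induction is in Appendix~\ref{app:ladder}. $\blacksquare$

\begin{theorem}\label{thm:mono}
Consider a truthful mechanism on $\V$ that satisfies \eqref{eq:ef}. Fix a group of buyers and the reports of all other buyers. Let $U(v)$ be the expected utility of a member when the whole group has valuation $v$. If $v\le v'$ and the segment from $v$ to $v'$ lies in $\V$, then $U(v)\le U(v')$.
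\end{theorem}
\begin{proof}
Assume $v\ne v'$, and let $D=\max_S(v'(S)-v(S))$ and $v^s=v+s(v'-v)$. For a history $h$ of the group, let each member $i$ report $v^{t_i(h)}$, and put
\[
\ell_i^h(s)=\tfrac1D\,\E\,[\,v^s(X_i)-p_i\,].
\]
This function is affine with slope in $[0,1]$. Envy-freeness gives (L1) and truthfulness gives (L2). So we have a ladder for every $N$, and Lemma~\ref{lem:ladder} yields $U(v')\ge U(v)-D\varepsilon$ for every $\varepsilon>0$.
\end{proof}

We can now bound the number of buyers that a truthful mechanism serves.

\begin{theorem}\label{thm:served}
Consider a truthful CWE mechanism on a class containing $\V_k$, or on a class containing $\C$ if $k=m$. Suppose that every buyer $i$ reports a unit-demand valuation $w_ie$. If at least $R$ buyers have strictly larger values than buyer $i$, then $X_i=\emptyset$ with probability one.
\end{theorem}
\begin{proof}
Rename buyer $i$ as $0$, and name $R$ of the higher buyers so that $w_0<w_1\le\dots\le w_R$. Let $\pi=\Pr[X_0\ne\emptyset]$. If buyer $0$ had value $w_1$, then by \eqref{eq:ir} reporting $w_0$ would give her at least $(w_1-w_0)\pi$. So when she reports $w_1$, buyers $0$ and $1$ have a common utility of at least $(w_1-w_0)\pi$.

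For $j=1,\dots,R-1$ in turn, raise the group $\{0,\dots,j\}$ from $w_je$ to $w_{j+1}e$. By Theorem~\ref{thm:mono} their utility does not fall, and buyer $j+1$ now shares it. Finally, raise all $R+1$ buyers from $w_Re$ to $w_Rz$. Every segment used lies in the class. The common utility is still at least $(w_1-w_0)\pi$, and by Lemma~\ref{lem:zero} it is zero. Hence $\pi=0$.
\end{proof}

\begin{theorem}\label{thm:ratio}
\begin{enumerate}
\item On every class of monotone valuations containing $\C$, the best ratio of a truthful CWE mechanism is exactly $\mu$.
\item On $\V_k$, the best ratio is at least $\mu/\lceil m/k\rceil$ and at most $\max\{1,\mu/\lfloor m/k\rfloor\}$. If $k$ divides $m$, it is exactly $\max\{1,\mu k/m\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
The upper bounds are Proposition~\ref{prop:upper}. A ratio is always at least $1$, so for the lower bound $\mu/R$ we may assume $n>R$. Give $R$ buyers the valuation $e$ and the others $we$, where $0<w<1$. By Theorem~\ref{thm:served} the welfare is at most $R$, while $\OPT\ge w\mu$. Let $w\to1$. The first statement is the case $k=m$.
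\end{proof}

The same argument restricts mechanisms at arbitrary profiles, with items that need not be identical.

\begin{corollary}
Suppose that $\V$ is closed under $v\mapsto av+b|\cdot|$ for all $a,b\ge0$. In every truthful CWE mechanism on $\V$, buyer $i$ has utility zero whenever $v_i\le v_j$ for some $j\neq i$.
\end{corollary}
\begin{proof}
Assume $v_j(M)>0$, as otherwise there is nothing to prove. Raise $v_i$ to $v_j$, and then raise both buyers to the additive valuation $v_j(M)\,|\cdot|$. Buyer $i$'s utility does not fall, by truthfulness and Theorem~\ref{thm:mono}. It ends at zero by Lemma~\ref{lem:zero} with $k=m$.
\end{proof}

\section{Relaxing Truthfulness: Correlated Values}\label{sec:corr}
A known prior usually gives the designer more room, and correlation can even let her extract the full surplus~\cite{CM}. Here it does not help in the worst case.

\begin{theorem}\label{thm:corr}
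Let $k\ge2$ and $n>R$. For every $\xi>0$ there is a finitely supported prior on $\V_k^{\,n}$ under which every BIC CWE mechanism has ratio at least $\mu/R-\xi$. The prior puts mass at least $1-\xi$ on one profile, and for $k=m$ it is supported on $\C^n$.
\end{theorem}
\noindent\emph{(Proof Sketch)} A ladder uses only one incentive constraint per history, that of the last mover. We put a prior on the tree of histories in which deeper nodes are far less likely, and perturb valuations so that each move creates a new type. A buyer with that type is then almost sure that her move was the last one. Her Bayesian constraint thus becomes (L2) in the limit. The full proof is in Appendix~\ref{app:corr}. $\blacksquare$

\medskip
The mechanisms of Proposition~\ref{prop:upper} are BIC for every prior. So the worst-case ratios in Theorem~\ref{thm:ratio} are also those of BIC mechanisms.

\section{Identical Items with Independent Values}\label{sec:indep}
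We now assume that the valuations are independent and lie in $\V_m$. We write $v_i(s)$ for the value of $s$ items, and assume that the expected optimum $\OPT$ is positive. Let $u_i(p)=\max_s\,(v_i(s)-ps)$. Let $D^-(p)$ and $D^+(p)$ be the expected total demand at price $p$ per item when every buyer takes her smallest, respectively largest, optimal quantity. Both of our mechanisms start from the following procedure, which uses the prior but not the reports.

\begin{algorithm}[htbp]
\caption{Choosing a Price and Demands, for a Target Load $\alpha\in(0,1)$}\label{alg:price}
\begin{algorithmic}[1]
\STATE Start at $p_0=(1-\alpha)\OPT/m$, and raise $p$ until $D^-(p)\le\alpha m$.
\STATE If $p=p_0$, let $d_i$ be buyer $i$'s smallest optimal quantity.
\STATE Otherwise, independently for each $i$, let $d_i$ be her largest optimal quantity with probability $\rho$ and her smallest otherwise. Choose $\rho$ so that $\sum_i\E\,d_i=\alpha m$.
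\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:price}
Algorithm~\ref{alg:price} is well defined, $\sum_i\E\,d_i\le\alpha m$, and $\sum_i\E\,v_i(d_i)\ge\alpha\,\OPT$.
\end{lemma}
\begin{proof}
The function $D^-$ is a non-increasing, right-continuous step function that vanishes for large $p$, and its left limit at $p>0$ is $D^+(p)$. So the price stops, and if $p>p_0$ then $D^-(p)\le\alpha m<D^+(p)$ and $\rho$ exists. Let $W=\sum_i\E\,u_i(p)$. Since $v_i(s)\le u_i(p)+ps$, we have $\OPT\le W+pm$. If $p=p_0$, then $\sum_i\E\,v_i(d_i)\ge W\ge\alpha\,\OPT$. Otherwise $\sum_i\E\,v_i(d_i)=W+\alpha pm\ge\alpha\,\OPT$.
\end{proof}

Realized demand may exceed supply. We cannot turn away only some of the buyers, since they could envy the others. Nor can we simply cancel the sale whenever demand is too high, since a buyer might then ask for less to avoid cancellation. The next lemma removes this incentive exactly.

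\begin{lemma}\label{lem:cancel}
Let $x_1,\dots,x_n$ be independent random variables, each taking finitely many values in $[0,1]$. Put $Z=\sum_jx_j$ and $Z_{-i}=Z-x_i$. Let $f:[0,\infty)\to[0,1]$ be non-increasing with $f(1)=0$, let $C>0$, and let $K=\sup_s f(s)(1+Cs)$. Suppose that for every $i$ and every possible value $x<1$ of $x_i$, we have $\E f(Z_{-i}+x)>0$ and
\begin{equation}\label{eq:cancel}
\E\big[(f(Z_{-i})-f(Z_{-i}+x))(1+CZ_{-i})\big]\le Cx\;\E f(Z_{-i}+x).
\end{equation}
Then there are a function $c(x_1,\dots,x_n)\in[0,1]$ that vanishes when $Z\ge1$, and numbers $q_i$ with $\E f(Z_{-i})/K\le q_i\le1$, such that $\E[c\mid x_i=x]=q_i$ for all such $i$ and $x$.
\end{lemma}
\begin{proof}
Consider families $\theta=(\theta_i(x))$ with $0\le\theta_i(x)\le Cx$ for $x<1$, and $\theta_i(1)=0$. They form a compact convex set. Write $\Theta=\sum_j\theta_j(x_j)$ and $\Theta_{-i}=\Theta-\theta_i(x_i)$. Map $\theta$ to $\theta'$, where for $x<1$
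\[
\theta_i'(x)=\frac{\E\big[(f(Z_{-i})-f(Z_{-i}+x))(1+\Theta_{-i})\big]}{\E f(Z_{-i}+x)} .
\]
Since $0\le\Theta_{-i}\le CZ_{-i}$, condition \eqref{eq:cancel} shows that this continuous map sends the set into itself. Take a fixed point, by Brouwer's theorem. It satisfies
\[
\E\big[f(Z_{-i}+x)(1+\Theta_{-i}+\theta_i(x))\big]=\E\big[f(Z_{-i})(1+\Theta_{-i})\big],
\]
and the right side does not depend on $x$. Define $q_i$ as the right side divided by $K$, and let $c=f(Z)(1+\Theta)/K$. The bounds on $c$ and $q_i$ follow from $0\le\Theta\le CZ$ and $0\le\Theta_{-i}\le CZ_{-i}$.
\end{proof}

Lemma~\ref{lem:cancel} cannot accommodate a buyer who wants most of the supply. We offer such a buyer the grand bundle instead. Run Algorithm~\ref{alg:price} with $\alpha=1/8$, and put $T=pm/4\ge\frac7{32}\OPT$. Call buyer $i$ \emph{high} if $v_i(m)\ge T$. Call her \emph{big} if $v_i(m)-T\ge u_i(p)$, and \emph{small} otherwise. Every big buyer is high. A small buyer has $d_i<m/4$, because $v_i(m)-pd_i\ge u_i(p)>v_i(m)-T$.

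Set $x_i=d_i/m$ if $i$ is small and $x_i=1$ if she is big. Let $a_i$ be the probability that no buyer other than $i$ is high, and let $G=\E\max_iv_i(m)$.

\begin{algorithm}[htbp]
\caption{A $42$-Approximate BIC Mechanism}\label{alg:42}
\begin{algorithmic}[1]
\STATE If $G\ge\OPT/42$, run a second-price auction for the grand bundle and stop.
\STATE Take $c$ and $q_i$ from Lemma~\ref{lem:cancel}, with $f(s)=\max\{1-s,0\}$ and $C=4$.
\STATE If all buyers are small, then with probability $\frac89c(x_1,\dots,x_n)$ sell $d_i$ items to each buyer $i$ at price $p$ per item.
\STATE If buyer $i$ is big and no other buyer is high, then with probability $\frac89q_i/a_i$ sell her the grand bundle at price $T$.
\STATE In all remaining cases sell nothing.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:42}
For identical items and independent monotone valuations, Algorithm~\ref{alg:42} is a BIC CWE mechanism with expected welfare at least $\OPT/42$.
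\end{theorem}
\begin{proof}
The claim is clear if $G\ge\OPT/42$, so assume otherwise. By Markov's inequality, some buyer is high with probability at most $G/T<1/9$. Hence $a_i\ge8/9$, and the probability in Step~4 is at most $1$. The events ``$i$ is the only high buyer'' are disjoint, so independence gives
\begin{equation}\label{eq:high}
\sum_i\Pr[i\text{ is high}]\le\frac98\cdot\frac19=\frac18,\qquad
\sum_i\E\big[v_i(m)\mathbf 1_{i\text{ is high}}\big]\le\frac98G\le\frac3{112}\OPT .
\end{equation}
Thus $\E Z\le1/8+1/8=1/4$. For $x<1/4$, the left side of \eqref{eq:cancel} is at most $x(1+4\,\E Z)\le2x$, and $\E f(Z_{-i}+x)\ge1/2$. So Lemma~\ref{lem:cancel} applies. Here $K=25/16$ and $\E f(Z_{-i})\ge3/4$, which gives $q_i\ge12/25$.

Every outcome is a CWE for the reports. In Step~3 each buyer receives an optimal quantity, and $c>0$ only if total demand is below $m$. In Step~4 the winner values the bundle at $T$ or more, and everyone else values it below $T$.

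Now fix any report of buyer $i$, with the others truthful. If the report is small, she receives the reported demand at price $p$ per item with probability $\frac89q_i$. (Here we use that $c=0$ when another buyer is big.) If the report is big, she receives the grand bundle at price $T$, again with probability $\frac89q_i$. Otherwise she receives and pays nothing. Her expected utility is therefore at most $\frac89q_i\max\{u_i(p),\,v_i(m)-T\}$, and the true report attains this bound.

Finally, by Lemma~\ref{lem:price} and \eqref{eq:high}, the welfare from small buyers is at least
\[
\frac89\cdot\frac{12}{25}\cdot\Big(\frac18-\frac3{112}\Big)\OPT>\frac{\OPT}{42}.\qedhere
\]
\end{proof}

\subsection{Near-Optimal Welfare in Large Markets}
When demands are bounded, there is no need for the grand bundle and cancellation can be made rare. The following bound should be compared with the ratio $k$ of Theorems~\ref{thm:ratio} and~\ref{thm:corr} on the same class.

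\begin{theorem}\label{thm:large}
For independent valuations in $\V_k$, there is a BIC CWE mechanism with expected welfare at least $(1-6\gamma)\OPT$, where $\gamma=(k/m)^{1/4}$.
\end{theorem}
\begin{proof}
Assume $\gamma<1/6$. Run Algorithm~\ref{alg:price} with $\alpha=1-3\gamma$ and put $x_i=d_i/m$. As $p>0$, we have $d_i\le k$ and so $x_i\le\gamma^4$. Thus $Z_{-i}$ has mean at most $1-3\gamma$ and variance at most $\gamma^4$. Chebyshev's inequality gives $\Pr[Z_{-i}>1-2\gamma]\le\gamma^2$.

Let $f$ equal $1$ on $[0,1-\gamma]$ and decrease linearly to $f(1)=0$, and let $C=2\gamma$. For $x\le\gamma^4$, the difference $f(Z_{-i})-f(Z_{-i}+x)$ is at most $x/\gamma$, and it vanishes unless $1-2\gamma<Z_{-i}<1$. So the left side of \eqref{eq:cancel} is at most $x\gamma(1+2\gamma)$. The right side is at least $2x\gamma(1-\gamma^2)$, which is no smaller. Lemma~\ref{lem:cancel} applies, and $q_i\ge(1-\gamma^2)/(1+2\gamma)$.

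With probability $c(x_1,\dots,x_n)$, sell $d_i$ items to every buyer $i$ at price $p$ per item, and otherwise sell nothing. Each outcome is a CWE. Buyer $i$ receives her reported demand with probability $q_i$ whatever she reports, so the mechanism is BIC. Its welfare is at least $(1-3\gamma)(1-\gamma^2)\OPT/(1+2\gamma)\ge(1-6\gamma)\OPT$.
\end{proof}

\section{Conclusion}
With known valuations, stable bundle prices cost at most a factor of two in welfare. With private valuations the worst-case cost is exactly $\min\{n,m\}$, both for truthful mechanisms and for BIC mechanisms with correlated values. For identical items, independence brings the cost back to a constant. We do not know whether independence gives a constant for heterogeneous items. Our lower bounds also use very finely spaced valuations, and it would be interesting to determine what is possible when values have only a few bits of precision.

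\appendix
\section{Proofs from Section~\ref{sec:truthful}}\label{app:ladder}
We prove Lemma~\ref{lem:ladder}. Say that a history $h$ is \emph{$q$-level at $\tau$} if buyers $1,\dots,q$ all have level $\tau$. Their common utility is then $u_1(h)$. We will use the following observation twice.

\begin{claim}[Catching up]\label{cl:catch}
Suppose that buyer $j$ has level $\tau$ and utility $u$, and that $q$ other buyers have levels in $[\tau-\sigma,\tau]$. Raise those below $\tau$ to $\tau$, one at a time. Then all of these $q+1$ buyers end with utility at least $u-q\sigma$.
\end{claim}
\begin{proof}
Slopes are at most $1$. So by (L1), each mover's utility just before her move is at least that of the previous mover (initially $j$) minus $\sigma$. Slopes are nonnegative, so by (L2) her own move does not lower her utility. At the end all $q+1$ buyers share the utility of the last mover.
\end{proof}

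The next claim advances a group by one step. It also exhibits a history $g$ whose slope accounts for the group's gain, which is what allows the induction to add a buyer.

\begin{claim}\label{cl:step}
For all $q\le r$ and $\varepsilon,\beta\in(0,1]$, the following holds for all sufficiently large $N$. Take any ladder and any history $h$ that is $q$-level at some $\tau\le1-\beta$. Then there are $b\in(0,\beta]$, an extension $g$ of $h$, and an extension $h'$ of $g$, all moving only buyers $1,\dots,q$, such that $t_q(g)=\tau$, the history $h'$ is $q$-level at $\tau+b$, and
\[
\text{\rm(a)}\ \ u_q(g)\ge u_1(h)-\varepsilon b,\qquad\qquad
\text{\rm(b)}\ \ u_1(h')\ge u_1(h)+(\gamma-\varepsilon)b,
\]
where $\gamma$ is the slope of $\ell_q^{\,g}$.
\end{claim}
\begin{proof}
For $q=1$, take $N\ge1/\beta$, $b=1/N$ and $g=h$, and let $h'$ raise buyer $1$ by $b$. Then (a) is trivial and (b) follows from (L2).

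Assume the claim for $q$; we prove it for $q+1$. Set
\[
\varepsilon'=\varepsilon/3,\qquad \lambda=\tfrac{\beta}{4}\exp(-2/\varepsilon'),\qquad \sigma=\varepsilon'\lambda/q,
\]
and let $N$ be large enough for the parameters $(q,\varepsilon',\sigma)$. Let $h$ be $(q+1)$-level at $\tau\le1-\beta$.

\emph{Advancing the first $q$ buyers.} Put $h_0=h$ and $s_0=0$. As long as $s_l\le\beta-\sigma$, apply the claim to $h_l$, which is $q$-level at $\tau+s_l\le1-\sigma$. This gives $b_l\le\sigma$, histories $g_l$ and $h_{l+1}$, and a slope $\gamma_l$. Put $s_{l+1}=s_l+b_l$. The process ends because $b_l\ge1/N$. Buyer $q+1$ stays at level $\tau$ throughout. For $l\ge1$, let $A_l=\frac1{s_l}\sum_{j<l}\gamma_jb_j\in[0,1]$ be the average slope so far. Summing (b) gives
\begin{equation}\label{eq:avg}
u_1(h_l)\ge u_1(h)+(A_l-\varepsilon')s_l .
\end{equation}

\emph{Choosing where to stop.} We show that some $l$ with $\lambda\le s_l\le\beta-\sigma$ has $\gamma_l\le A_l+\varepsilon'$. Suppose not. For each $l$ in this range we have $b_l\le\lambda\le s_l$, and so
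\[
A_{l+1}-A_l=(\gamma_l-A_l)\frac{b_l}{s_{l+1}}>\frac{\varepsilon'}2\cdot\frac{b_l}{s_l}\ge\frac{\varepsilon'}2\ln\frac{s_{l+1}}{s_l}.
\]
The range is nonempty, since $\lambda+\sigma\le2\lambda\le\beta/2\le\beta-\sigma$. Its first index has $s_l\le2\lambda$, and its last has $s_{l+1}\ge\beta/2$. Summing over the range, the average slope increases by more than $\frac{\varepsilon'}2\ln\frac{\beta}{4\lambda}=1$, which is impossible.

\emph{Bringing in buyer $q+1$.} Fix such an $l$, and put $g=g_l$ and $b=s_{l+1}$, so that $\lambda\le b\le\beta$. At $g$, buyer $q$ has level $\tau+s_l$ and buyer $q+1$ has level $\tau$. Using (L1), then (a) for $g_l$, and then \eqref{eq:avg}, we get
\begin{align*}
u_{q+1}(g)&\ge u_q(g)-\gamma_ls_l\\
&\ge u_1(h_l)-\varepsilon'b_l-\gamma_ls_l\\
&\ge u_1(h)+(A_l-\gamma_l-\varepsilon')s_l-\varepsilon'b_l\;\ge\;u_1(h)-2\varepsilon'b .
\end{align*}
This proves (a) for $q+1$. Let $\gamma$ be the slope of $\ell_{q+1}^{\,g}$. From $g$, raise buyer $q+1$ to $\tau+b$. By (L2), her utility is then at least $u_1(h)+(\gamma-2\varepsilon')b$. The history $g$ lies between $h_l$ and $h_{l+1}$, so buyers $1,\dots,q$ have levels in $[\tau+b-\sigma,\tau+b]$. Let them catch up, and call the result $h'$. By Claim~\ref{cl:catch} this costs at most $q\sigma=\varepsilon'\lambda\le\varepsilon'b$, which proves (b).
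\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ladder}]
Assume $\varepsilon\le1$. Starting from the empty history, apply Claim~\ref{cl:step} with $q=r$ and with both parameters equal to $\varepsilon/r$. Repeat until the common level exceeds $1-\varepsilon/r$. Slopes are nonnegative and the steps sum to at most $1$, so by (b) the common utility falls by at most $\varepsilon/r$. If the level is still below $1$, raise buyer $1$ to $1$, which does not lower her utility, and let the others catch up. This costs at most $(r-1)\varepsilon/r$.
\end{proof}

\section{Proofs from Section~\ref{sec:corr}}\label{app:corr}
\begin{proof}[Proof of Theorem~\ref{thm:corr}]
Fix $w\in(0,1)$ and $\varepsilon>0$. Take $N$ from Lemma~\ref{lem:ladder} with $r=R+1$, and let $v^s=e+s(z-e)$.

\emph{The tree.} We build a finite rooted tree with a \emph{nominal} profile at each node. At the root, buyers $1,\dots,R$ have valuation $e$ and the others have $we$. For each $i>R$, the root has a child $y_i$ at which buyer $i$'s valuation is changed to $e$. Below $y_i$ we attach all histories of the group $\{1,\dots,R,i\}$, with $y_i$ as the empty history and with level $s$ standing for $v^s$. Each edge changes the valuation of exactly one buyer, its \emph{mover}. Let $L$ be the number of nodes.

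\emph{The prior.} For $\eta\in(0,1)$, choose distinct numbers in $(1,1+\eta)$, one for each edge. Actual and nominal valuations agree at the root. Along an edge, the mover's actual valuation becomes her new nominal valuation times that edge's number, and all other actual valuations stay the same. These valuations lie in $\V_k$, and in $\C$ if $k=m$. The prior $F_\eta$ selects a node of depth $d$ with probability proportional to $\eta^d$, and gives the buyers their actual valuations there.

Consider an edge from a node $y$ to its child $y'$. Since $k\ge2$, every $v^s$ gives value $1$ to a single item. So the mover's new valuation identifies the edge, and she has this valuation only at $y'$ and at some of its descendants. Conditioned on it, the node is $y'$ with probability at least $1/(1+L\eta)$. If the node is $y'$ and she reports her valuation at $y$, then the reported profile is that of $y$.

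\emph{The limit.} Take any sequence $\eta\to0$ and any BIC CWE mechanisms for the priors $F_\eta$. All values are at most $2m$. By \eqref{eq:ir}, which holds at every reported profile, payments lie in $[0,2m]$. So outcomes lie in a fixed compact set, and all utilities, including those from misreports, lie in $[-2m,2m]$. Pass to a subsequence along which the outcome distribution at every node converges weakly.

The actual valuations converge to the nominal ones, and \eqref{eq:ir}--\eqref{eq:add} are closed conditions. Hence the limit outcomes satisfy them almost surely for the nominal valuations. For each edge from $y$ to $y'$, consider the BIC constraint that the mover's new type does not gain by reporting her type at $y$. The conditional probability of $y'$ tends to $1$ and utilities are bounded. So in the limit, her nominal valuation at $y'$ weakly prefers her outcome at $y'$ to her outcome at $y$.

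It follows that below each $y_i$, the functions $\ell_j^h(s)=\frac1m\E[v^s(X_j)-p_j]$ of the limit outcomes form a ladder. By Lemma~\ref{lem:zero}, the group has utility zero whenever all of its levels are $1$. By Lemma~\ref{lem:ladder}, buyer $i$ therefore has utility at most $m\varepsilon$ at $y_i$. The constraint on the edge from the root to $y_i$, together with \eqref{eq:ir} at the root, now gives
\[
(1-w)\Pr[X_i\ne\emptyset\text{ at the root}]\le m\varepsilon .
\]
Thus the limit welfare at the root is at most $R+nm\varepsilon/(1-w)$.

\emph{The ratio.} As $\eta\to0$, the probability of the root tends to $1$, and welfare at the other nodes is bounded. The sequence of mechanisms was arbitrary. So the supremum of the welfare over all BIC CWE mechanisms for $F_\eta$ has limit superior at most $R+nm\varepsilon/(1-w)$. Meanwhile $\OPT$ tends to its value at the root, which is at least $w\mu$. Choosing $w$ close to $1$, then $\varepsilon$ small, and then $\eta$ small completes the proof.
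\end{proof}

\end{document}
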